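\documentclass[12pt]{article}

\usepackage{latexsym,amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}

\def\RR{{\mathbb R}}
\def\htop{{\rm h}_{top}}
\def\spr{{\rm sp}}
\def\Leb{{\rm Leb}}
\def\Id{{\rm Id}}
\def\EE{{\mathbb E}}
\def\e{{\rm e}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}

\begin{document}

\title{On Shub's entropy conjecture in the presence of homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $C^1$ diffeomorphism satisfies Shub's entropy inequality in homological degree $k$ unless it is approximated by diffeomorphisms with a homoclinic tangency of index exactly $k$. Hence, in dimension $d$, the entropy conjecture holds away from tangencies of indices $2,\dots,d-2$. It also holds for a class of dominated splittings with mixed behavior. These results follow from an inequality that is valid for every $C^1$ diffeomorphism.
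\end{abstract}

\section{Introduction}

Shub's entropy conjecture compares the complexity of the orbits of a map with the growth of its action on homology. Let $f$ be a $C^1$ diffeomorphism of a closed connected manifold $M$ of dimension $d$. Write $f_{*,k}$ for its action on $H_k(M,\RR)$ and $\spr$ for the spectral radius. The conjecture \cite{Shu74} asserts that
\begin{equation}\label{e.shub}
\log\spr(f_{*,k})\le \htop(f)
\end{equation}
for every $k$. For noninvertible $C^1$ maps, a counterexample was recently given in \cite{OAI26}. For diffeomorphisms, Liao, Viana and Yang \cite{LVY13} showed that a counterexample has to be a limit of diffeomorphisms with homoclinic tangencies. One would like to know which tangencies matter.

We show that, for the inequality in degree $k$, only one index matters. The \emph{index} of a hyperbolic periodic orbit is its unstable dimension. We say that $f$ is \emph{far from tangencies of index $k$} if no diffeomorphism in some $C^1$ neighborhood of $f$ has a hyperbolic periodic orbit of index $k$ whose stable and unstable manifolds have a non-transverse intersection.

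\begin{theoremalph}\label{Thm:index}
Let $1\le k\le d-1$. If a $C^1$ diffeomorphism $f$ is far from tangencies of index $k$, then
$$\log\spr(f_{*,k})\le \htop(f).$$
\end{theoremalph}

Tangencies of all the other indices are allowed. Manning's theorem \cite{Man75} settles the degrees $1$ and $d-1$, so we obtain the following.

\begin{theoremalph}\label{Thm:conjecture}
The entropy conjecture holds for every $C^1$ diffeomorphism that is far from tangencies of indices $2,\dots,d-2$.
\end{theoremalph}

For instance, on a four-manifold a counterexample must be approximated by tangencies between two-dimensional stable and unstable manifolds.

Theorem~\ref{Thm:index} comes from an inequality that holds without any assumption on $f$. Let $O$ be a periodic orbit of a diffeomorphism $g$, with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. Put
$$S_j(O)=\lambda_1+\dots+\lambda_j,\qquad S_0(O)=0.$$
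An invariant splitting $T_OM=E\oplus F$ is \emph{$N$-dominated} if $|Dg^N u|\le\frac12|Dg^N v|$ for all $x\in O$ and all unit vectors $u\in E(x)$, $v\in F(x)$. Let $I_N(O)$ consist of $0$, $d$, and the numbers $\dim F$ for all such splittings. Note that $I_N(O)\subset I_{lN}(O)$ for $l\ge1$. Define
$$\delta_{k,N}(O)=S_k(O)-\max_{j\in I_N(O)}S_j(O).$$
The \emph{defect} $\Delta_k(f)\ge 0$ is the infimum of the numbers $\Delta>0$ with the following property: there are an integer $N$ and a $C^1$ neighborhood $\cU$ of $f$ such that
\begin{equation}\label{e.defect}
\delta_{k,N}(O)<\Delta\quad\textrm{for all $g\in\cU$ and all periodic orbits $O$ of $g$ of period $\ge N$.}
\end{equation}
It does not depend on the Riemannian metric.

\begin{theoremalph}\label{Thm:defect}
For every $C^1$ diffeomorphism $f$ and every $0\le k\le d$,
$$\log\spr(f_{*,k})\le \htop(f)+\Delta_k(f).$$
\end{theoremalph}

This also applies to dominated splittings with mixed behavior, that is, with bundles that carry exponents of both signs. We list the bundles of a dominated splitting from the most contracted to the most expanded.

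\begin{theoremalph}\label{Thm:mixed}
Assume that each chain recurrence class $\Lambda$ of a $C^1$ diffeomorphism $f$ has a dominated splitting $E_1\oplus\dots\oplus E_l$, $l\ge1$, in which each bundle $E_i$ satisfies one of the following conditions:
\begin{enumerate}
\item $\dim E_i=1$;
\item the exponents along $E_i$ of the ergodic measures on $\Lambda$ are all non-positive, or are all non-negative;
\item $i\in\{1,l\}$ and $\dim E_i=2$;
\item $i=l$ and $\lambda_1+\lambda_2\le0$ for all ergodic measures on $\Lambda$, or $i=1$ and $\lambda_{d-1}+\lambda_d\ge0$ for all ergodic measures on $\Lambda$.
\end{enumerate}
Then $f$ satisfies the entropy conjecture.
\end{theoremalph}

The closest earlier results are the following.
\begin{itemize}
\item The conjecture is known for $C^\infty$ maps \cite{Yom87}, and for Axiom A diffeomorphisms without cycles \cite{RuS75,ShW75}.
\item It is known in dimension at most three \cite{Man75}, for partially hyperbolic systems with one-dimensional center \cite{SaX10}, and far from tangencies of all indices \cite{LVY13}. These classes are contained in the class of Theorem~\ref{Thm:conjecture}.
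\item Liu and Lu \cite{LiL15}, and then Yang and Cao \cite{YaC15}, treated splittings without mixed behavior. This corresponds to condition 2 of Theorem~\ref{Thm:mixed}.
\item Buzzi, Crovisier and Fisher \cite{BCF18} related tail entropy, and the entropy that can be created by perturbation, to the exponents of periodic orbits inside bundles without domination. Our $\delta_{k,N}$ is a degree by degree version of their quantity.
\end{itemize}
We do not decide the conjecture for all diffeomorphisms. For example, for a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ with a mixed two-dimensional center, the defect in degree $\dim E^u+1$ can be positive.

\bigskip

The proofs in \cite{LVY13,YaC15} show that the entropy is upper semicontinuous and then apply Yomdin's theorem. Tangencies of any index can destroy this semicontinuity, and we use neither of these two steps. We bound the growth in homology by the mean growth of $k$-dimensional volume, as in \cite{SaS78}, but for a small random perturbation of $f$. Random perturbations were used for a related purpose in \cite{CoY05}.

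The difficulty is that the hypothesis concerns periodic orbits, while volume grows along pseudo-orbits. A pseudo-orbit may alternate between ergodic measures of different indices, and this is not seen by the ergodic closing lemma. The connecting lemma of Bonatti and Crovisier \cite{BoC04} does close pseudo-orbits, but it takes shortcuts, and the discarded part may carry all the growth. We keep the discarded parts. In Section~\ref{Sec:loops} we cut a periodic pseudo-orbit into loops, \emph{each} of which can be closed by a perturbation. The cuts form a noncrossing partition, so the number of possible patterns is only exponential in the number of jumps. In Section~\ref{Sec:defect} we use this to sum the volume growth over all pseudo-orbits, in the manner of a cluster expansion \cite{KoP86}.

\section{Homology, entropy and volume}

We embed $M$ in some $\RR^{d'}$ and use the induced metric. Balls are closed, and neighborhoods of diffeomorphisms are $C^1$ neighborhoods. For a sequence of diffeomorphisms $G_0,G_1,\dots$ we write $G^t=G_{t-1}\circ\dots\circ G_0$. The three lemmas of this section are variants of standard facts.

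\begin{Lemma}\label{Lem:homology}
There is $C>0$ such that every smooth map $G$ homotopic to $f^n$ satisfies
$$\spr(f_{*,k})^n\le C\int_M\|\wedge^kDG(x)\|\,{\rm d}x.$$
\end{Lemma}

\begin{proof}
Take closed $k$-forms $\omega_i$ representing a basis of $H^k(M,\RR)$. Take closed $(d-k)$-forms $\omega'_j$, with coefficients in the orientation bundle, representing the Poincar\'e dual basis. The matrix of $(f^n)^*$ on $H^k(M,\RR)$ has entries $\int G^*\omega_i\wedge\omega'_j$.
\end{proof}

\begin{Lemma}\label{Lem:cover}
Given $r,\varepsilon>0$, there are a neighborhood $\cV$ of $f$ and $C>0$ with the following property. For any $G_0,\dots,G_{n-1}\in\cV$, one can cover $M$ by at most $C\e^{n(\htop(f)+\varepsilon)}$ Borel sets $Y$ such that ${\rm Diam}\,G^t(Y)\le r$ for $0\le t<n$.
\end{Lemma}

\begin{proof}
For some $L$ there is a cover by at most $\e^{L(\htop(f)+\varepsilon)}$ Borel sets whose first $L$ iterates under $f$ have diameter at most $r/2$. If $\cV$ is small, any composition of $t<L$ elements of $\cV$ is uniformly $r/4$-close to $f^t$. Take the join of the preimages of this cover under $G^{iL}$, $0\le iL<n$.
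\end{proof}

The next estimate goes back to the volume lemma of \cite{BoR75}. The factor $\rho^d$ will be important.

\begin{Lemma}\label{Lem:volume}
Given $f$, $N$ and $\varepsilon>0$, there are a neighborhood $\cV$ of $f$ and $r,C>0$ with the following property. Let $y_t=g^t(y)$ be a periodic orbit of some $g\in\cV$ with an $N$-dominated splitting $E\oplus F$, where $E$ or $F$ may be zero. Let $G_0,\dots,G_{n-1}\in\cV$, and let $B,B'$ be balls of radius $\rho$. Then the set
$$X=\{x\in B:~G^n(x)\in B',~~d(G^t(x),y_t)\le r\textrm{ for }0\le t\le n\}$$
satisfies
$$\Leb(X)\le C\rho^d\,\e^{\varepsilon n}\,\big|\det Dg^n|_{F(y)}\big|^{-1}.$$
\end{Lemma}

\begin{proof}
Put $A_t=Dg(y_t)$. The angle between $E$ and $F$ is bounded below in terms of $f$ and $N$. Let $\pi^F$ be the projection to $F$ along $E$. Suppose that $\|B_t-A_t\|\le\beta$ for all $t$, where $\beta$ is small in terms of $f,N,\varepsilon$. Then products of $N$ consecutive maps $B_t$ preserve the cone $\{|v^E|\le|v^F|\}$. On a graph over $F$ contained in this cone, the $F$-component of a product of at most $N$ such maps is $O(\beta)$-close to the corresponding product of the $A_t|_F$. Therefore
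\begin{equation}\label{e.det}
\big|\det \pi^FB_{n-1}\cdots B_0|_{F(y)}\big|\ge \e^{-\varepsilon n}\big|\det Dg^n|_{F(y)}\big|.
\end{equation}

Read $G_t$ in the exponential charts at $y_t$ and $y_{t+1}$. If $\cV$ and $r$ are small, its derivative is $\beta$-close to $A_t$ on the ball of radius $r$. This ball is convex, so the difference of the orbits of two points of $X$ also evolves by linear maps that are $\beta$-close to $A_t$.

Let $j=\dim F$, and intersect $X$ with an affine space parallel to $F(y)$. By \eqref{e.det}, the map $\pi^F\circ G^n$ is injective on this slice, and its Jacobian is at least the right-hand side of \eqref{e.det}. The image of the slice has $j$-volume at most $C\rho^j$. The projection of $X$ to $E(y)$ has $(d-j)$-volume at most $C\rho^{d-j}$. Fubini's theorem gives the result.
\end{proof}

\section{Decomposition of pseudo-orbits into closable loops}\label{Sec:loops}

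In this section $g$ is a $C^1$ diffeomorphism, $U$ is an open set, and $\rho:M\to[0,\infty)$ is a Lipschitz function with $\{\rho>0\}=U$. For $q\in U$, let $\tau(q)\ge1$ be the first return time to $U$, and put $R(q)=g^{\tau(q)}(q)$ when $\tau(q)$ is finite.

\begin{Definition}
A \emph{$\kappa$-loop} is a sequence $(q_1,\dots,q_m)$ of points of $U$ with finite return times such that
$$d(R(q_i),q_{i+1})\le\kappa\,\rho(R(q_i)),\qquad 1\le i\le m,$$
where $q_{m+1}=q_1$. Its \emph{length} is $n=\sum_i\tau(q_i)$. Its \emph{pseudo-orbit} $\xi_0,\dots,\xi_{n-1}$ is the concatenation of the \emph{segments} $q_i,g(q_i),\dots,g^{\tau(q_i)-1}(q_i)$.

Given a neighborhood $\cW$ of $g$, $\eta>0$ and $N_0\ge1$, the loop is \emph{closable} if some $g'\in\cW$ has a periodic orbit $(y_t)$ of period exactly $n$ such that
\begin{itemize}
\item $d(y_t,\xi_t)<\eta$ for $0\le t<n$;
\item $y_t=\xi_t$ and $Dg'(y_t)=Dg(\xi_t)$, unless $\xi_t$ is one of the first $N_0$ points of its segment.
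\end{itemize}
\end{Definition}

A partition of $\{1,\dots,m\}$ is \emph{noncrossing} if there are no $i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one block and $i_2,i_4$ in another. The number of such partitions is the $m$-th Catalan number, which is at most $4^m$. Cutting a cyclic sequence into two arcs, closing up each arc, and repeating this operation always produces a noncrossing partition.

\begin{Theorem}\label{Thm:loops}
Given $g$, $\cW$ and $\eta$, there are $N_0\ge1$, $\kappa\ge3$ and $c_0>0$ with the following property. Assume that $U,g(U),\dots,g^{N_0}(U)$ are pairwise disjoint, that the connected components of $U$ have diameter less than $c_0$, and that ${\rm Lip}(\rho)\le c_0$. Then for every $3$-loop $(q_1,\dots,q_m)$ there is a noncrossing partition of $\{1,\dots,m\}$ such that, for each block $B$, the subsequence $(q_i)_{i\in B}$ is a closable $\kappa$-loop.
\end{Theorem}

Different blocks are closed by different perturbations. The constants do not depend on $U$ or $\rho$. The two kinds of cuts in the proof are the shortcuts of Hayashi \cite{Hay97} and of Bonatti and Crovisier \cite{BoC04}. The freedom to keep either side of a shortcut was used in \cite{AbC12}. Here we keep both sides.

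\subsection{Pugh's linear algebra lemma}

The next lemma is a form of Pugh's lemma \cite{Pug67,PuR83}. We include a proof of the version that we need.

\begin{Lemma}\label{Lem:pugh}
For each $d$ there is $C_d$ with the following property. Let $A_t:V\to V_t$, $t\ge0$, be isomorphisms of $d$-dimensional Euclidean spaces, and let $\theta>0$. Then there are a norm $\|\cdot\|$ on $V$ and linear maps $L_t:V\to V$, only finitely many of them nonzero, such that
$$\sum_tL_t=\Id,\qquad\sum_t\|L_t\|\le C_d,\qquad|A_tL_tw|\le\theta a_t\|w\|\quad(w\in V),$$
where $a_t=\min\{|A_tv|:~\|v\|=1\}$.
\end{Lemma}

\begin{proof}
We use induction on $d$, with $C_0=0$. Choose isometries $O_t:V\to V_t$ and put $B_t=A_t^{-1}O_t/|A_t^{-1}|$, where $|\cdot|$ is the Euclidean operator norm. Along a subsequence, $B_t\to B\ne0$. Let $W=B(V)$, let $P$ be the orthogonal projection to $W$, and let $B^+:W\to(\ker B)^\perp$ be the right inverse of $B$.

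Apply the induction hypothesis, with $\theta/2$, to the quotient maps $V/W\to V_t/A_tW$. We get a norm $\|\cdot\|'$, numbers $a'_t$, and maps $L'_t$ that vanish outside a finite set $T$ of times. If $W=V$, take $T=\emptyset$. Write $\bar w$ for the class of $w$ in $V/W$. For $t\in T$, let $K_tw$ be the vector in the class $L_t'\bar w$ such that $A_tK_tw\perp A_tW$. Then $K_tw$ depends linearly on $\bar w$, and $|A_tK_tw|\le\frac\theta2a'_t\|\bar w\|'$. Define
$$\|w\|=\max\big(\|\bar w\|',~|B^+Pw|/b\big).$$
Choose $b$ so large that $a_t\ge a_t'$ for $t\in T$ and $\sum_{t\in T}\|PK_t\|\le1/4$. Then
$$\sum_{t\in T}\|K_t\|\le C_{d-1}+\frac14,\qquad\Big\|P+\sum_{t\in T}K_t-\Id\Big\|\le\frac14.$$

As $t\to\infty$ along the subsequence, we have $B_tB^+P\to P$ and
$$|A_t^{-1}|\,a_t=\big(\max_{|u|\le1}\|B_tu\|\big)^{-1}\longrightarrow b.$$
So for large $t$ in the subsequence, $\|B_tB^+P-P\|\le1/4$ and
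$$|A_tB_tB^+Pw|=|B^+Pw|/|A_t^{-1}|\le2a_t\|w\|.$$
Choose $p\ge4/\theta$ such times outside $T$, and put $K_t=B_tB^+P/p$ for each of them. Put $K_t=0$ at all remaining times. Now $|A_tK_tw|\le\frac\theta2a_t\|w\|$ for all $t$, and $K=\sum_tK_t$ satisfies $\|K-\Id\|\le1/2$. The maps $L_t=K_tK^{-1}$ have the required properties, with $C_d=2C_{d-1}+3$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:loops}}

We use the following elementary perturbation. There is $\Gamma>1$, depending on $g$ and $\cW$, with this property. Suppose that finitely many balls $B(c_i,\Gamma r_i)$ are pairwise disjoint and have sufficiently small radii, and that $\alpha_i,\beta_i\in B(c_i,r_i)$. Then there is a diffeomorphism $\varphi$ supported in these balls such that $\varphi(\alpha_i)=\beta_i$ and $g\circ\varphi\in\cW$. One takes translations multiplied by a bump function. Put
$$\Theta=2\Gamma+1,\qquad\nu=(100C_d+100)^d,\qquad\theta=\frac1{32}\Theta^{-2\nu}.$$

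For $x\in M$, apply Lemma~\ref{Lem:pugh} to $A_t=Dg^t(x)$. Let $N_x\ge1$ be such that $L_t=0$ for $t\ge N_x$. The conclusion of the lemma is unchanged if we rescale the norm, so we may assume $\|v\|\le|v|/2$. Identify a neighborhood of $x$ with a ball in $T_xM$ by the exponential map. Take it so small that for all its points $z,z'$ and $0\le t\le N_x$,
\begin{equation}\label{e.linear}
\tfrac12|A_t(z-z')|\le d(g^t(z),g^t(z'))\le2|A_t(z-z')|.
\end{equation}
Finitely many of these charts cover $M$. Let $N_0$ be the largest of their numbers $N_x$. For small $c_0$, each component of $U$ lies in one of the charts. We fix one chart for each component and use its data $\|\cdot\|,A_t,L_t,a_t,N_x$ there.

The smallness of $c_0$ is also used as follows. Let $Q$ be any constant depending only on the data just chosen. If $c_0\ll1/Q$, $z\in U$ and $d(z,z')\le Q\rho(z)$, then $z'$ lies in the same component of $U$ as $z$, and $\rho(z')/\rho(z)$ is close to $1$. In particular, we may assume that all the ratios of values of $\rho$ that occur below are between $1/2$ and $2$. Also, $\rho\le c_0\,{\rm Diam}(M)$ is as small as we wish.

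\medskip
\noindent\emph{Step 1: the first cuts.}
In each component of $U$, choose a maximal set of points satisfying $\|o-o'\|\ge\min(\rho(o),\rho(o'))$ for $o\ne o'$. Call these points \emph{centers}. To each $q\in U$ we can assign a center $o(q)$ with $\|q-o(q)\|\le\rho(o(q))$. In the given loop, each pair $p=R(q_{i-1})$, $q=q_i$ satisfies
\begin{equation}\label{e.center}
\|p-o(q)\|\le7\rho(o(q)).
\end{equation}
If $o(q_i)=o(q_j)$ with $i<j$, cut the loop into $(q_i,\dots,q_{j-1})$ and the complementary arc. Both new cyclic sequences satisfy \eqref{e.center}. After finitely many cuts, the points of each loop have distinct centers. From now on we consider one of these loops.

\medskip
\noindent\emph{Step 2: spreading the jumps.}
For a pair $(p,q)$ as above, with center $o=o(q)$, put
$$z_t=p+\sum_{u<t}L_u(q-p),\qquad0\le t\le N_x.$$
Then $z_0=p$, $z_{N_x}=q$, and $\|z_t-o\|\le(7+8C_d)\rho(o)$. We replace the jump from $p$ to $q$ by a \emph{passage} made of $N_x$ jumps. The jump of \emph{level} $t$, $0\le t<N_x$, goes from $\alpha=g^t(z_t)$ to $\beta=g^t(z_{t+1})$ and is followed by one iteration of $g$. We count it as a jump even if $\alpha=\beta$. By \eqref{e.linear},
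$$d(\alpha,\beta)\le r:=16\,\theta a_t\rho(o).$$
Enumerate all these \emph{original jumps} of the loop as $(\alpha_i,\beta_i,r_i)$.

\begin{Claim}
Suppose that the $i$-th original jump has level $t$ and comes from the component $U'$ of $U$. Then the ball $B(\alpha_i,\Theta^{2\nu}r_i)$ is contained in $g^t(U')$, and it contains $\alpha_j$ for at most $\nu$ indices $j$.
\end{Claim}

\begin{proof}[Proof of the Claim]
The radius is $a_t\rho(o)/2$, so the inclusion holds for small $c_0$. Hence, if $\alpha_j$ is in the ball, it has the form $g^t(z_t')$ for a passage in $U'$, with some center $o'$. By \eqref{e.linear} and the definition of $a_t$, we have $\|z_t-z_t'\|\le\rho(o)$. Thus $\|o-o'\|\le(22+24C_d)\rho(o)$. Different indices $j$ give different centers $o'$, and these are $\rho(o)/2$-separated for $\|\cdot\|$. A comparison of volumes gives the bound $\nu$.
\end{proof}

\noindent\emph{Step 3: the second cuts.}
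We now cut further. At each stage, every jump carries a set $J$ of indices of original jumps and a ball $B(c,r)$, with these properties:
\begin{itemize}
\item $|J|\le\nu$, and different jumps of one loop carry disjoint sets $J$;
\item $c=\alpha_i$ and $r=\Theta^{|J|-1}r_i$ for some $i\in J$;
\item $B(c,r)$ contains both ends of the jump and all the points $\alpha_j$, $j\in J$.
\end{itemize}
Initially $J=\{i\}$.

Suppose that two jumps $\alpha\to\beta$ and $\alpha'\to\beta'$ of one loop carry $(J,c,r)$ and $(J',c',r')$, with $r\ge r'$, and that $B(c,\Gamma r)$ meets $B(c',\Gamma r')$. By the Claim they have the same level and come from the same component, so they belong to different passages. Replace them by $\alpha\to\beta'$ and $\alpha'\to\beta$. This cuts the loop into two loops, each containing one of the new jumps. Each passage still has one jump of each level, and the segments have been divided into two arcs.

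Give both new jumps the set $J\cup J'$, the center $c=\alpha_i$, and the radius $\Theta^{|J|+|J'|-1}r_i$. This radius is at least $(2\Gamma+1)r$, so the new ball contains both old balls. It is at most $\Theta^{2\nu}r_i$, so the Claim gives $|J\cup J'|\le\nu$. The three properties are therefore preserved.

Every loop contains at least one segment, so the process stops. All the cuts of Steps 1 and 3 together define a noncrossing partition.

\medskip
\noindent\emph{Step 4: closing.}
In each final loop the balls $B(c,\Gamma r)$ are pairwise disjoint. Let $\varphi$ realize all the jumps of this loop, and put $g'=g\circ\varphi\in\cW$. By the Claim, $\varphi$ is supported in the sets $g^t(U')$, where $U'$ is a component of $U$ and $t$ is less than its number $N_x$. The loop meets these sets only at its jumps, because $\tau$ is a first return time. So the loop becomes a periodic orbit of $g'$. Its visits to $U$ lie in disjoint balls, so its period is exactly the length of the loop.

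A final passage from $p$ to $q$ has jumps $g^t(z_t)\to g^t(z_{t+1})$, for some points $p=z_0,\dots,z_{N_x}=q$. Each jump lies in one of the balls of the Claim. Hence $d(z_t,z_{t+1})\le Q\rho(z_t)$, where $Q$ depends only on the charts. It follows that $d(p,q)\le\kappa\rho(p)$ with $\kappa=\max(3,2N_0Q)$. It also follows that $d(g^t(z_t),g^t(q))<\eta$ when $c_0$ is small. Thus each block is a closable $\kappa$-loop. \qed

\subsection{The exponents of a closed loop}

The norm of a product can be much smaller than the product of the norms. A further small perturbation corrects this, at a bounded cost for each segment. We use Franks' lemma \cite{Fra71}: given a neighborhood $\cV$ of $g$, there are a neighborhood $\cW$ of $g$ and $\beta>0$ such that, for every $g'\in\cW$, any $\beta$-perturbation of $Dg'$ along a periodic orbit is the derivative of some $g''\in\cV$ having the same periodic orbit.

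\begin{Lemma}\label{Lem:align}
Let $\cV$ be a neighborhood of $g$. If $\cW$ is small enough, then for each $N_0$ there is $C_1$ with the following property. For every closable loop $(q_1,\dots,q_m)$ of length $n$ with all $\tau(q_i)>N_0$, the orbit $(y_t)$ is a periodic orbit $O$ of some $g''\in\cV$ such that
$$\prod_{i=1}^m\|\wedge^kDg^{\tau(q_i)}(q_i)\|\le C_1^m\,\e^{nS_k(O)}.$$
\end{Lemma}

\begin{proof}
Let $P_i$ be the derivative of $(g')^{\tau(q_i)}$ along the part of the orbit that corresponds to the $i$-th segment. It differs from $Dg^{\tau(q_i)}(q_i)$ only in its first $N_0$ factors. So the norms of their $k$-th exterior powers are comparable up to a uniform constant.

Fix a neighborhood $\Omega$ of the identity in ${\rm GL}(d,\RR)$. The maps $\wedge^kZ$, $Z\in\Omega$, span ${\rm End}(\wedge^k\RR^d)$. Indeed, a linear functional that vanishes on them vanishes on $\wedge^kZ$ for every matrix $Z$, since it is a polynomial in $Z$. Matrices $Z$ of rank $k$ give all the elementary matrices of $\wedge^k\RR^d$. Hence there is $C$ such that every endomorphism of norm one is a linear combination of maps $\wedge^kZ$, $Z\in\Omega$, whose coefficients have absolute sum at most $C$.

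Identify the tangent spaces isometrically with $\RR^d$. Choose unit vectors $e_i$ with $|\wedge^kP_i\,e_i|=\|\wedge^kP_i\|$, and put $e_{m+1}=e_1$. Let $X_i$ have rank one and norm one, and send $\wedge^kP_i\,e_i$ to $\|\wedge^kP_i\|e_{i+1}$. Then
$${\rm tr}\big(X_m(\wedge^kP_m)\cdots X_1(\wedge^kP_1)\big)=\prod_i\|\wedge^kP_i\|.$$
Expanding each $X_i$, we find $Z_1,\dots,Z_m\in\Omega$ with
$$\big|{\rm tr}\wedge^k(Z_mP_m\cdots Z_1P_1)\big|\ge C^{-m}\prod_i\|\wedge^kP_i\|.$$
If $\Omega$ and $\cW$ are small, Franks' lemma inserts the maps $Z_i$ and gives $g''\in\cV$. The left-hand side is then at most $\binom dk\e^{nS_k(O)}$.
\end{proof}

\section{The entropy inequality with defect}\label{Sec:defect}

We begin by deducing the other theorems from Theorem~\ref{Thm:defect}. The rest of the section contains its proof.

\subsection{Consequences of Theorem~\ref{Thm:defect}}

We need two known perturbation results.
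\begin{itemize}
\item (Wen \cite{Wen02}; see also Gourmelon \cite{Gou10}.) If $f$ is far from tangencies of index $k$, there are $N_1$ and a neighborhood $\cU_1$ of $f$ with this property. For every $g\in\cU_1$, the stable/unstable splitting of each hyperbolic periodic orbit of index $k$ and period at least $N_1$ is $N_1$-dominated.
\item (Bochi and Bonatti \cite[Theorem 4.1]{BoB12}.) Given $K$ and $\beta>0$, there is $N$ with this property. Let $O$ be a periodic orbit of period at least $N$ along which $\|Dg^{\pm1}\|\le K$. Let $S'_0,\dots,S'_d$ be a concave sequence with $S_j'\le S_j(O)$ for all $j$, and with equality for $j\in I_N(O)$. Then some $\beta$-perturbation of $Dg$ along $O$ has $S'_j$ as the sum of its $j$ largest exponents, for every $j$. Any multiple of $N$ has the same property.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Thm:index}]
We show that $\Delta_k(f)=0$. Choose $\cU$ and $\beta$ so that, by Franks' lemma, the $\beta$-perturbations of the derivative along periodic orbits of elements of $\cU$ are realized in $\cU_1$. Domination is uniformly robust. So, after reducing $\beta$, there is $N_2$ such that if one of these perturbations has an $N_1$-dominated splitting, then the original orbit has an $N_2$-dominated splitting with the same dimensions. Take $N$ as in the theorem of Bochi and Bonatti, and divisible by $N_1N_2$.

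Suppose that $\delta_{k,N}(O)>0$ for an orbit $O$ of period at least $N$ of some $g\in\cU$. Then $k\notin I_N(O)$. Let $a<k<b$ be the nearest elements of $I_N(O)$. Let $S'$ agree with $S(O)$ at $k$ and outside $(a,b)$, and be affine on $[a,k]$ and on $[k,b]$. This sequence is concave and lies below $S(O)$. Since $S_k(O)>\max(S_a(O),S_b(O))$, it is strictly increasing up to $k$ and strictly decreasing after $k$.

So a $\beta$-perturbation makes $O$ hyperbolic of index $k$. By Wen's theorem its stable/unstable splitting is $N_1$-dominated. Hence $k\in I_{N_2}(O)\subset I_N(O)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:conjecture}]
Inequality \eqref{e.shub} is trivial for $k=0,d$. For $k=1$ it holds for all continuous maps \cite{Man75}. For $k=d-1$, apply this to $f^{-1}$ and use Poincar\'e duality, on the orientation cover if necessary. Theorem~\ref{Thm:index} gives the other degrees.
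\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:mixed}]
As above, it is enough to prove that $\Delta_k(f)=0$ for $2\le k\le d-2$. Otherwise there are $\varepsilon>0$, $g_n\to f$ and periodic orbits $O_n$ of $g_n$ with $\delta_{k,n!}(O_n)\ge\varepsilon$. We may assume that $O_n$ converges in the Hausdorff topology. The limit is chain transitive for $f$, so it lies in one class $\Lambda$. For large $n$ the splitting of $\Lambda$ has a continuation to $O_n$, and $I_{n!}(O_n)$ contains all the numbers $\dim(E_i\oplus\dots\oplus E_l)$.

Thus $k$ is not one of these numbers, and for some $i$,
$$a=\dim(E_{i+1}\oplus\dots\oplus E_l)<k<b=a+\dim E_i.$$
This excludes condition 1. It also excludes condition 3, because $2\le k\le d-2$.

We use the following fact \cite{Sch98,Cao03}. If all the exponents of a continuous linear cocycle over $\Lambda$ are non-positive, then for each $\gamma>0$ there is $L$ such that its $L$-th iterate has norm less than $\e^{\gamma L}$ everywhere. Such an estimate passes to $O_n$ for large $n$. Under condition 2, it gives $S_k(O_n)\le S_a(O_n)+o(1)$ or $S_k(O_n)\le S_b(O_n)+o(1)$. Under condition 4, apply it to $\wedge^2Df$ or to $\wedge^2Df^{-1}$. By concavity, $S_k(O_n)\le S_0(O_n)+o(1)$ or $S_k(O_n)\le S_d(O_n)+o(1)$. Each of these inequalities contradicts $\delta_{k,n!}(O_n)\ge\varepsilon$.
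\end{proof}

\subsection{A random perturbation supported in a tower}

Fix $\Delta>\Delta_k(f)$ and $\varepsilon>0$, and put
$$s=\htop(f)+\Delta+3\varepsilon.$$
We will prove that $\log\spr(f_{*,k})\le s$. We make the following choices, in this order.
\begin{itemize}
\item $N$ and $\cU$ satisfy \eqref{e.defect}.
\item $r>0$ and an open neighborhood $\cV\subset\cU$ of $f$ satisfy Lemma~\ref{Lem:volume}. We shrink $\cV$ so that Lemma~\ref{Lem:cover} holds for $r/4$ and $\varepsilon$, and so that all elements of $\cV$ are homotopic to $f$.
\item $g\in\cV$ is smooth and all its periodic orbits are hyperbolic. It exists by the Kupka--Smale theorem.
\item $\cW$ is given by Lemma~\ref{Lem:align}. Then $N_0,\kappa,c_0$ are given by Theorem~\ref{Thm:loops} with $\eta=r/4$, and $C_1$ by Lemma~\ref{Lem:align}.
\end{itemize}
From now on, $C$ denotes constants that depend only on these choices.

Let $H>\max(N,N_0)$ be a large integer, to be fixed in terms of such constants. Since the periodic orbits of $g$ are hyperbolic, we can apply the topological tower theorem \cite[Th\'eor\`eme 3.1]{BoC04}; see also \cite[Theorem 3.7]{BCW09}. It gives an open set $U$ and a compact set $D\subset U$ such that:
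\begin{itemize}
\item $U,g(U),\dots,g^{H-1}(U)$ are pairwise disjoint;
\item the components of $U$ have diameter less than $c_0$;
\item the full orbit of every point outside the finite set $\Pi$ of periodic points of period less than $H$ meets the interior of $D$.
\end{itemize}

Finally, take a smooth function $\rho\ge0$ with $\{\rho>0\}=U$. We multiply it by a small constant, which may depend on all the preceding choices. For $v\in\RR^{d'}$ with $|v|\le2\kappa$, define
$$\psi_v(x)=\exp_x\big(\rho(x)\,\pi_xv\big),$$
where $\pi_x$ is the orthogonal projection to $T_xM$. These maps are diffeomorphisms, as $C^1$-close to the identity as we wish. In particular $g\circ\psi_v$ and $\psi_v\circ g$ belong to $\cV$. They preserve $U$, and $\psi_v(x)=x$, $D\psi_v(x)=\Id$ for $x\notin U$.

Consider the measure $\sigma=\rho^{-d}\,\Leb$ on $U$. For $p\in U$, the function $\rho$ is almost constant on $B(p,10\kappa\rho(p))$. Therefore:
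\begin{itemize}
\item[(a)] if $v$ is uniform in the unit ball, the law of $\psi_v(p)$ is at most $C\,\sigma|_{B(p,\rho(p))}$;
\item[(b)] if $v$ is uniform in the ball of radius $2\kappa$, the law of $\psi_v(p)$ is at least $C^{-1}\sigma|_{B(p,\kappa\rho(p))}$.
\end{itemize}
These constants do not depend on $H$, $U$ or $\rho$.

\subsection{The total weight of the loops}

For a loop ${\bf q}=(q_1,\dots,q_m)$, write $n({\bf q})$ for its length, and put
$$W({\bf q})=\prod_{i=1}^m\|\wedge^kDg^{\tau(q_i)}(q_i)\|.$$
Call a $\kappa$-loop of length $n$ \emph{good} if there are a periodic orbit $O=(y_t)$ of period $n$ of an element of $\cV$, and $j\in I_N(O)$, such that
\begin{equation}\label{e.good}
d(y_t,\xi_t)<r/4\quad(0\le t<n),\qquad W({\bf q})<C_1^m\e^{n(S_j(O)+\Delta)}.
\end{equation}
Once the return times are fixed, these conditions are open. So the good loops form a Borel set. Since $n\ge H>N$, Lemma~\ref{Lem:align} and \eqref{e.defect} show that \emph{every closable $\kappa$-loop is good}.

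\begin{Lemma}\label{Lem:good}
For all $x\in U$ and $m\ge1$, the integral of $\e^{-sn({\bf q})}W({\bf q})$ with respect to $\sigma^{\otimes m}$, over the good loops with $q_1\in B(x,3\rho(x))$, is at most $(C\e^{-\varepsilon H})^m$.
\end{Lemma}

\begin{proof}
Let $v_0,v_1,\dots$ be independent and uniform in the ball of radius $2\kappa$, and put $G_t=\psi_{v_t}\circ g$. Given $q\in U$, let $q=q_1,q_2,\dots$ be the successive points of the orbit $(G^t(q))$ that lie in $U$. Each $q_{i+1}$ equals $\psi_v(R(q_i))$, where $v$ is independent of $q_1,\dots,q_i$.

Let $X_n$ be the set of $q\in B(x,3\rho(x))$ such that ${\bf q}=(q_1,\dots,q_m)$ is a good loop of length $n$. It depends on $(v_t)$, and it is empty for $n<mH$. By (b), the integral in the statement is at most
\begin{equation}\label{e.sum}
C^m\sum_{n\ge mH}\e^{-sn}\,\EE\int_{X_n}W({\bf q})\,{\rm d}\sigma(q).
\end{equation}

Fix $n$ and $(v_t)$. For $q\in X_n$ we have $G^t(q)=\xi_t$ for $t<n$. Moreover $G^n(q)=\psi_{v_{n-1}}(R(q_m))$, so both $q$ and $G^n(q)$ belong to the ball $B=B(x,9\kappa\rho(x))$.

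Let $Y$ be one of the sets of Lemma~\ref{Lem:cover} that meets $X_n$. Choose a point of $Y\cap X_n$ at which $W$ is at least half of its supremum on $Y\cap X_n$. Let $O=(y_t)$ and $j$ be given by \eqref{e.good} for this point. Every $q\in Y\cap X_n$ satisfies $d(G^t(q),y_t)\le r/2$ for $t<n$. Since $B$ is small and $y_n=y_0$, also $d(G^n(q),y_n)\le r$. The Jacobian at the period along the $j$-dimensional dominating bundle of $O$ is $\e^{nS_j(O)}$. So Lemma~\ref{Lem:volume} gives
$$\sigma(Y\cap X_n)\le C\rho(x)^{-d}\,\Leb(Y\cap X_n)\le C\e^{\varepsilon n}\e^{-nS_j(O)}.$$
By \eqref{e.good}, the integral of $W$ over $Y\cap X_n$ is at most $C^m\e^{n(\Delta+\varepsilon)}$. Summing over $Y$, we get
$$\int_{X_n}W({\bf q})\,{\rm d}\sigma(q)\le C^m\e^{n(\htop(f)+\Delta+2\varepsilon)}=C^m\e^{n(s-\varepsilon)}.$$
Substituting this in \eqref{e.sum} proves the lemma.
\end{proof}

The decomposition theorem now removes the word ``good''.

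\begin{Lemma}\label{Lem:all}
For all $x\in U$ and $m\ge1$, the integral of $\e^{-sn({\bf q})}W({\bf q})$ with respect to $\sigma^{\otimes m}$, over all the $3$-loops with $q_1\in B(x,3\rho(x))$, is at most $(4C\e^{-\varepsilon H})^m$, where $C$ is the constant of Lemma~\ref{Lem:good}.
\end{Lemma}

\begin{proof}
By Theorem~\ref{Thm:loops}, each such loop has a noncrossing partition into good loops. There are at most $4^m$ noncrossing partitions. Fix one of them, and integrate over the loops for which all its blocks are good.

The integrand is the product of the corresponding quantities for the blocks. Put $p_0=x$ and $p_i=R(q_i)$. For each block we retain only two constraints: it is a good loop, and its first point $q_i$ lies in $B(p_{i-1},3\rho(p_{i-1}))$. If $i>1$, the index $i-1$ belongs to a block with a smaller first index.

Integrate out the blocks in decreasing order of their first indices. At each step, the variables of the current block occur in no constraint of the remaining blocks, and $p_{i-1}$ is fixed. By Lemma~\ref{Lem:good}, a block of size $l$ contributes at most $(C\e^{-\varepsilon H})^l$. So the fixed partition contributes at most $(C\e^{-\varepsilon H})^m$.
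\end{proof}

\subsection{The mean growth of volume}

From now on $v_0,v_1,\dots$ are independent and uniform in the unit ball, and $G_t=g\circ\psi_{v_t}$. Then $x_t=G^t(x)$ is a Markov chain. We write $\EE_x$ for the expectation when it starts at $x$, and put
$$V_n=\|\wedge^kDG^n(x)\|.$$
Divide $D$ into finitely many Borel \emph{cells} of diameter at most $\min_D\rho$.

\begin{Lemma}\label{Lem:return}
If $H$ is large enough, then for all $x\in D$ and $n\ge0$,
$$\EE_x[V_n;~x_n\textrm{ is in the cell of }x]\le\e^{sn}.$$
\end{Lemma}

\begin{proof}
Let $n\ge1$. Let $0=t_1<\dots<t_m$ be the times $t<n$ with $x_t\in U$, and put $q_i=\psi_{v_{t_i}}(x_{t_i})$. On the event in the statement, $R(q_i)=x_{t_{i+1}}$ for $i<m$, and $R(q_m)=x_n$. Also $d(x_n,q_1)\le2\rho(x)\le3\rho(x_n)$. Thus ${\bf q}=(q_1,\dots,q_m)$ is a $3$-loop of length $n$, and $V_n\le C^mW({\bf q})$. By (a) and Lemma~\ref{Lem:all}, the expectation is at most
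$$\e^{sn}\sum_{m\ge1}(C\e^{-\varepsilon H})^m.$$
Since $C$ does not depend on $H$, we can fix $H$ so that this sum is at most $1$.
\end{proof}

It remains to estimate the pieces of orbits that avoid $D$. Below, $C'$ denotes constants that may depend on all our choices, but not on $n$.

\begin{Lemma}\label{Lem:avoid}
If $\rho$ is small enough, then for all $n\ge0$,
$$\int_M\EE_x[V_n;~x_0,\dots,x_{n-1}\notin D]\,{\rm d}x\le C'\e^{sn},$$
and for all $x\in D$,
$$\EE_x[V_n;~x_1,\dots,x_{n-1}\notin D]\le C'\e^{sn}.$$
\end{Lemma}

\begin{proof}
Let $O\subset\Pi$ be a periodic orbit, and let $j$ be its index. Then $S_k(O)\le S_j(O)$, and the stable/unstable splitting of $O$ is $N'$-dominated for some $N'$. Apply Lemma~\ref{Lem:volume} to $g$ and $N'$. We get $r'>0$ such that, for small $\rho$ and any $(v_t)$, the points that follow $O$ within distance $r'$ for $l$ steps have volume at most $C'\e^{l(\varepsilon-S_j(O))}$.

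Choose $L$ such that $\|\wedge^kDg^L\|<\e^{L(S_k(O)+\varepsilon)}$ on $O$. After reducing $r'$ and $\rho$, submultiplicativity gives $V_l\le C'\e^{l(S_k(O)+\varepsilon)}$ at those points. So the integral of $V_l$ over them is at most $C'\e^{2\varepsilon l}$.

Every full orbit of $g$ that avoids the interior of $D$ is contained in $\Pi$. By compactness there is $T$ such that, for small $\rho$, if $x_0,\dots,x_{n-1}\notin D$, then $x_T,\dots,x_{n-T-1}$ follow a single orbit of $\Pi$ within distance $r'$. The first $T$ and the last $T+1$ steps change norms and volumes by bounded factors. Since $2\varepsilon\le s$, the first inequality follows.

If $x\in D$, the law of $x_1$ has density at most $C'$ by (a), because $\rho$ is bounded below on $D$. So the second inequality follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:defect}]
Let $J$ be the number of cells, and consider a path $x_0,\dots,x_n$. Let $t_1$ be the time of its first visit to $D$, and let $t_1'\ge t_1$ be the time of its last visit to the cell of $x_{t_1}$. Let $t_2$ be the first time after $t_1'$ at which it visits $D$, and let $t_2'$ be the time of its last visit to the cell of $x_{t_2}$. Continue in this way until no visit remains. The cells that appear are distinct, so there are at most $J$ pairs $(t_i,t_i')$. Hence there are at most $(n+2)^{2J}$ possibilities for these times.

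Fix the times. The norm $V_n$ is at most the product of the corresponding norms over the intervals into which they divide $[0,n]$. We take the expectation of this product by the Markov property, starting from the last interval. Lemma~\ref{Lem:return} applies to the intervals $[t_i,t_i']$. The second inequality of Lemma~\ref{Lem:avoid} applies to the interval that starts at each $t_i'$. After integration in $x$, the first inequality of Lemma~\ref{Lem:avoid} applies to the initial interval. We obtain
$$\EE\int_M\|\wedge^kDG^n(x)\|\,{\rm d}x\le C'(n+2)^{2J}\e^{sn}.$$
For every sequence $(v_t)$, the map $G^n$ is homotopic to $f^n$. By Lemma~\ref{Lem:homology},
$$\log\spr(f_{*,k})\le s=\htop(f)+\Delta+3\varepsilon.$$
Letting $\Delta\to\Delta_k(f)$ and $\varepsilon\to0$ proves the theorem.
\end{proof}

\end{document}
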